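\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ch}{\textsc{Consensus-halving}}
\newcommand{\tucker}{2D-\textsc{Tucker}}
\newcommand{\wt}{\textsc{Word Tucker}}
\newcommand{\ns}{\textsc{Necklace-splitting}}
\newcommand{\sign}{\operatorname{sign}}

\title{A Short Proof that Consensus Halving is PPA-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Filos-Ratsikas and Goldberg that \ch\ is PPA-complete. Like theirs, our reduction starts from two-dimensional Tucker. It consists of an explicit Gray code and a single gadget, a minority gate. With no extra work it also yields two strengthenings known from later papers: PPA-hardness for constant error, and PPA-hardness of \ns.
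\end{abstract}

\paragraph{Keywords:} Total search problems; PPA; consensus halving; Tucker's lemma

\section{Introduction}

The class TFNP \cite{MP} consists of the NP search problems that always have a solution. Papadimitriou \cite{Pap} grouped such problems according to the reason why a solution exists. For his class PPA, the reason is that a graph with one vertex of odd degree must have another.

In the \ch\ problem, $N$ agents have measures on an interval. We must cut the interval at most $N$ times and divide the pieces into two parts that every agent considers equally valuable, up to an error $\epsilon$. This is always possible, by the Borsuk--Ulam theorem \cite{HR,SS}. Filos-Ratsikas and Goldberg \cite{FG18} proved that finding such a division is PPA-complete, which gave PPA its first complete problem with no circuit in the input. The purpose of this paper is to prove their theorem simply.

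\begin{theorem}\label{thm:main}
\ch\ is PPA-complete. It remains so when $\epsilon$ is any fixed number with $0\le\epsilon<1/7$.
\end{theorem}

We rely on the same two outside results as \cite{FG18}: the hardness of \tucker\ \cite{ABB}, and the membership of approximate \ch\ in PPA \cite{FFGZ}. Everything else is proved here.

\subsection{Related work}

PPAD-hardness of \ch\ was shown in \cite{FFGZ}, where agents are used to simulate gates. The PPA-hardness proof of \cite{FG18} needs an exponentially small $\epsilon$. It introduced the plan that all later proofs follow, including ours: a few cuts encode a point, many copies of a circuit evaluate its Tucker label, and a few agents are satisfied only if the labels cancel.

Filos-Ratsikas and Goldberg \cite{FG19} then reached inverse-polynomial $\epsilon$, and with it \ns. For this they first proved hardness of a high-dimensional Tucker problem by a \emph{snake embedding}, a technique from \cite{CDT,DFK} that repeatedly folds the grid into a new dimension. Filos-Ratsikas, Hollender, Sotiraki and Zampetakis \cite{FHSZ} gave a much simpler reduction from that high-dimensional problem. It uses arithmetic gates, extraction of bits from real numbers, and a region that supplies the circuits with constants.

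The closest work to ours is that of Deligkas, Fearnley, Hollender and Melissourgos \cite{DFHM}, who prove hardness for all $\epsilon<1/5$ by a snake embedding followed by a Boolean simulation. We take two ideas from them. Labels are vectors of signs, and numbers are read in unary from interleaved intervals, so that one cut harms only one copy of the circuit. Both \cite{FHSZ} and \cite{DFHM} also obtain hardness for valuations with just two or three blocks, which we do not pursue.

\subsection{Overview of the proof}

We simplify the two laborious parts of the earlier proofs.

The first is to hold an exponentially precise coordinate in a form that a circuit can read reliably. This has been done by extracting bits from the position of a cut, by iterated snake embedding, or by both. We instead write down a counter, based on the reflected ternary Gray code, with one check bit for each pair of consecutive digits. It can be seen as a closed form for the whole snake. One short induction proves what we need, and no intermediate Tucker instances have to be built, padded or checked for antipodality.

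The second is the \emph{stray cut}. An extra cut exchanges $+$ and $-$ everywhere to its right, and so exchanges true and false for the gates located there. Earlier proofs give each circuit a reference sign and then show that a reversed reference does no harm. We arrange beforehand that the function to be computed is \emph{odd}, meaning that $F(-u)=-F(u)$. It is classical that odd Boolean functions can be built from minority gates alone \cite{Post}, and a minority gate has a symmetric gadget that works in either orientation. Hence we need no reference signs, constants or parity gadgets, and stray cuts only have to be counted. Tucker's boundary condition enters once, at the end of Section~\ref{sec:word}, before any cuts appear.

\section{Preliminaries}

\subsection{The Consensus Halving problem}

\begin{definition}
An instance of \ch\ consists of a rational $\epsilon\ge0$ and probability measures $\mu_1,\dots,\mu_N$ on an interval $A$. The densities are step functions, and all numbers are written in binary. A solution cuts $A$ at no more than $N$ points and labels each piece $+1$ or $-1$, so that the resulting parts $A_+$ and $A_-$ satisfy $|\mu_i(A_+)-\mu_i(A_-)|\le\epsilon$ for every $i$.
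\end{definition}

We discard redundant cuts, so that the cuts are exactly the points where the label changes.

\begin{theorem}[\cite{FFGZ}]\label{thm:in}
\ch\ with $\epsilon>0$ is in PPA.
\end{theorem}

The case $\epsilon=0$ follows by standard rounding. Fix the labels, and for each cut fix the interval between consecutive breakpoints of the densities in which it lies. Minimising the largest discrepancy is then a linear program of polynomial size. Its optimum is either $0$ or greater than some $\delta=2^{-\mathrm{poly}}$ that does not depend on the choices made. So we find a solution with error $\delta$, and solve its linear program to get an exact one.

\subsection{The \tucker\ problem}

We centre the Tucker grid at the origin. We write the usual labels $1,-1,2,-2$ as $(1,1)$, $(-1,-1)$, $(1,-1)$, $(-1,1)$, which preserves opposite pairs.

\begin{definition}
Let $H=(2^n-1)/2$, and let $G=\{-H,-H+1,\dots,H\}$, a set of $2^n$ half-integers. An instance of \tucker\ is a circuit computing a map $\lambda:G^2\to\{\pm1\}^2$ such that $\lambda(-p)=-\lambda(p)$ whenever $\|p\|_\infty=H$. A solution is a pair $p,p'\in G^2$ with $\|p-p'\|_\infty\le1$ and $\lambda(p)=-\lambda(p')$.
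\end{definition}

\begin{theorem}[\cite{ABB}]\label{thm:tucker}
\tucker\ is PPA-hard.\footnote{Other side lengths are converted to a power of two by duplicating rows and columns symmetrically. If violations of the boundary condition are allowed and count as solutions, overwrite half of the boundary labels so that the condition holds. A solution of the new instance either solves the old one or exhibits a violation.}
\end{theorem}

\begin{observation}\label{obs:labels}
If both coordinates take both values on a set of labels, then the set contains two opposite labels.
\end{observation}

\noindent
Indeed, a set with no opposite labels has at most one label from each of the two opposite pairs, and labels from different pairs agree in a coordinate.

\subsection{Organization of the paper}

Section~\ref{sec:word} reduces \tucker\ to a problem about words, which we call \wt. Section~\ref{sec:construction} turns an instance of \wt\ into one of \ch, and Section~\ref{sec:proof} proves this step correct. Section~\ref{sec:necklace} treats \ns. Throughout, $e$ denotes a sign, $+1$ or $-1$.

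\section{Reducing from 2D-TUCKER to WORD TUCKER}\label{sec:word}

\begin{definition}
An instance of \wt\ is a circuit computing an odd function $F:\{\pm1\}^m\to\{\pm1\}^d$, together with a partition of the positions $1,\dots,m$ into $d+1$ intervals, called \emph{segments}. A solution is a set $U\subseteq\{\pm1\}^m$ of at most $3d$ words such that:
\begin{itemize}
\item[(W1)] any two words of $U$ differ in at most $d$ positions;
\item[(W2)] for some segment and some sign $e$, every word of $U$ reads $e\cdots e$ on that segment;
\item[(W3)] each of the $d$ outputs of $F$ takes both values on $U$.
\end{itemize}
\end{definition}

Fix an instance $\lambda$ of \tucker, and put $d=2n$ and $D=d+1$.

\subsection{A Gray code counter}

A \emph{register} is a word $r$ of $6D-1$ signs. If $c$ of them are $+1$, its \emph{level} is $\ell(r)=\lfloor c/D\rfloor-\frac52$. The level determines a \emph{digit} $t(r)$ and a \emph{target} $z(r)$:
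\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|rrrrrr}
\ell & -\frac52 & -\frac32 & -\frac12 & \frac12 & \frac32 & \frac52\\ \hline
t & -1 & -1 & 0 & 0 & +1 & +1\\
z & -1 & +1 & +1 & -1 & -1 & +1
\end{array}
\]
All three are odd functions of $r$. If two registers differ in at most $d$ positions, their levels differ by at most $1$. If moreover one of them is $e\cdots e$, then both have level $5e/2$.

A \emph{counter} is a sequence of registers $r_1,\dots,r_n$. Put $H_k=3^k-\frac12$, so that $H_1=\frac52$ and $H_{k+1}=3H_k+1$. The counter defines half-integers $P_k\in[-H_k,H_k]$ by
\[
P_1=\ell(r_1),\qquad
P_{k+1}=\begin{cases}
-P_k & \text{if } t(r_{k+1})=0,\\
P_k+(2H_k+1)\,t(r_{k+1}) & \text{otherwise.}
\end{cases}
\]
For $1\le k<n$ it also defines the \emph{check bit}
\[
g_k=\begin{cases}
e & \text{if } r_k=e\cdots e \text{ for a sign } e,\\
-z(r_{k+1}) & \text{otherwise.}
\end{cases}
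\]
Every $P_k$ and $g_k$ is an odd function of the counter.

The range of $P_{k+1}$ consists of three copies of the range of $P_k$, with the middle one reversed. The check bit ensures that, when the digit changes, $P_k$ is at the end where two of these copies meet.

\begin{lemma}\label{lem:counter}
Let $V$ be a nonempty set of counters, any two of which differ in at most $d$ positions. Suppose that every check bit takes both values on $V$. Then for $1\le k\le n$:
\begin{itemize}
\item[(a)] if $\ell(r_k)=5e/2$ throughout $V$, then $P_k=eH_k$ throughout $V$;
\item[(b)] any two values of $P_k$ on $V$ differ by at most $1$.
\end{itemize}
\end{lemma}

\begin{proof}
Both claims are clear for $k=1$. Assume them for some $k<n$. We first show that
\begin{equation}\label{eq:pin}
\text{if $z(r_{k+1})=e$ throughout $V$, then $P_k=eH_k$ throughout $V$.}
\end{equation}
Some counter in $V$ has $g_k=e$. As $-z(r_{k+1})=-e$, this counter has $r_k=e\cdots e$. So $\ell(r_k)=5e/2$ throughout $V$, and \eqref{eq:pin} follows from (a).

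For (a), let $\ell(r_{k+1})=5e/2$ throughout $V$. The digit and the target are both $e$, so \eqref{eq:pin} gives $P_{k+1}=eH_k+e(2H_k+1)=eH_{k+1}$.

For (b), note that $r_{k+1}$ has at most two levels on $V$, and they are consecutive. If its digit is constant on $V$, the claim follows from (b) for $k$. Otherwise the levels are $e/2$ and $3e/2$ for some sign $e$. Both have target $-e$, so $P_k=-eH_k$ throughout $V$ by \eqref{eq:pin}. Their digits are $0$ and $e$, so the values of $P_{k+1}$ are $eH_k$ and $e(H_k+1)$.
\end{proof}

\subsection{Reduction to \wt}

\begin{lemma}\label{lem:word}
\tucker\ is polynomial-time reducible to \wt.
\end{lemma}

\begin{proof}
A word $u$ consists of one sign $s$ followed by two counters. The segments are $s$ and the $2n$ registers, so there are $d+1$ of them. The word encodes a point $p(u)\in G^2$, whose coordinates are the values $P_n$ of the two counters, each truncated to $[-H,H]$. Note that $p(-u)=-p(u)$.

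The $d$ outputs of $F$ are the $2(n-1)$ check bits and the two coordinates of
\[
s\,\lambda\big(s\,p(u)\big).
\]
This function is odd, and a circuit for it can be built in polynomial time.

Let $U$ be a solution. By (W1) and (W3), Lemma~\ref{lem:counter} applies to each of the two counters. By part (b), the points $p(u)$ for $u\in U$ are pairwise within $\ell_\infty$-distance $1$.

Consider the segment given by (W2). It is not a register $r_k$ with $k<n$, since then $g_k$ would be constant on $U$. This leaves two cases.
\begin{itemize}
\item The segment is $s$. Then $s$ has a single value on $U$, which we call $\sigma$.
\item The segment is the register $r_n$ of one of the counters. By part (a), and since $H_n\ge H$, every $p(u)$ lies on the boundary of the grid. Hence $s\lambda(sp(u))=\lambda(p(u))$ for either value of $s$, and we put $\sigma=1$.
\end{itemize}
In both cases, the last two outputs of $F$ equal $\sigma\lambda(\sigma p(u))$ for all $u\in U$. By (W3) and Observation~\ref{obs:labels}, two of the points $\sigma p(u)$ have opposite labels. They form a solution of \tucker, which we find by trying all pairs.
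\end{proof}

\section{Construction of the Consensus Halving Instance}\label{sec:construction}

Fix an instance $F:\{\pm1\}^m\to\{\pm1\}^d$ of \wt, and any $\epsilon$ with $0\le\epsilon<1/7$.

\subsection{Minority circuits}

A \emph{minority gate} maps three signs $a,b,c$ to $-\sign(a+b+c)$. If $+1$ stands for true and $c=-1$, this is the NAND of $a$ and $b$.

Write the circuit for $F$ with NAND gates only. Replace each of them by a minority gate whose third input is the first letter $u_1$ of the input word. The new circuit agrees with $F$ when $u_1=-1$. It computes an odd function, because each gate does. As $F$ is odd too, the new circuit computes $F$ on all words. Let $q$ be its number of gates.

\subsection{Regions and agents}

We lay out $K=3d$ copies of this circuit. The interval $A$ is a row of unit intervals, called \emph{cells}, and is divided into two regions. Each input and each gate of each copy is assigned a cell.
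\begin{itemize}
\item The \emph{input region} consists of $m$ consecutive \emph{blocks} of $K$ cells each. The $j$th cell of block $i$ is assigned to input $i$ of copy $j$.
\item The \emph{circuit region} has a \emph{gate interval} of five cells for each gate of each copy. The middle cell is assigned to that gate, and the other four are its \emph{outer} cells.
\end{itemize}
An agent is described by a list of cells, with repetitions allowed. Her measure is the average of the uniform distributions on the listed cells. There are $N=Kq+d$ agents.
\begin{itemize}
\item Each gate of each copy has a \emph{gate agent}. She lists the four outer cells of the gate, and the cells assigned to its three inputs in the same copy.
\item Each $i\in\{1,\dots,d\}$ has a \emph{feedback agent}. She lists the $K$ cells assigned to output $i$ of $F$, one from each copy.
\end{itemize}
This completes the construction, which takes polynomial time.

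\section{Proof of the Reduction}\label{sec:proof}

Fix a solution of this instance. An interval is \emph{uncut} if it has no cut in its interior. The \emph{value} of a cell is the length of its part in $A_+$ minus the length of its part in $A_-$. Values lie in $[-1,1]$, and the value of an uncut cell is its label. For an agent whose list has $L$ entries, the listed values sum to at most $\epsilon L$ in absolute value.

\begin{lemma}\label{lem:gate}
Every gate interval has a cut in its interior. If it has only one, and the cells of the gate's three inputs are uncut, then the middle cell is uncut and its label is the minority of their labels.
\end{lemma}

\begin{proof}
Let $x$ be the sum of the three input values, and $y$ the sum of the four outer values. The gate agent ensures that $|x+y|\le7\epsilon<1$. If the gate interval were uncut, we would have $|y|=4$ and $|x|\le3$, which is impossible.

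Now suppose that there is only one cut and that the input cells are uncut. Then $x$ is an odd integer, so $y$ is nonzero and has the sign of $-x$. The cut does not lie in the closed middle cell, since that would give $y=0$. So the middle cell and the two outer cells on one side of it are uncut and have a common label $e$. Then $ey\ge2-2=0$, and hence $e=\sign y=-\sign x$.
\end{proof}

\begin{lemma}\label{lem:sound}
A solution of \wt\ can be read off from the labels of the input region.
\end{lemma}

\begin{proof}
Set aside one cut from the interior of each of the $Kq$ gate intervals. At most $d$ cuts remain, and we call them \emph{free}. In particular, the input region contains at most $d$ cuts.

Call a copy \emph{reliable} if no free cut lies in the interior of any of its input cells or gate intervals. A free cut affects at most one copy, so at least $2d$ of the $3d$ copies are reliable. The labels of the input cells of a reliable copy spell a word $u$. By Lemma~\ref{lem:gate} and induction over the gates, the output cells of that copy are uncut and spell $F(u)$. Let $U$ be the set of input words of the reliable copies.

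(W1) At most $d$ blocks contain a cut in their interior. All words of $U$ agree at the positions of the other blocks.

(W2) The segments divide the input region into $d+1$ intervals. One of these is uncut, and its label is the required sign $e$.

(W3) Suppose that output $i$ equals $e$ throughout $U$. Then feedback agent $i$ lists at least $2d$ cells of value $e$, and at most $d$ other cells. Her values sum to at least $d=K/3>\epsilon K$ in absolute value, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Hardness follows from Theorem~\ref{thm:tucker} and Lemmas~\ref{lem:word} and~\ref{lem:sound}. Membership is Theorem~\ref{thm:in} and the paragraph after it.
\end{proof}

\begin{remark}
Although Theorem~\ref{thm:main} does not need it, an asymmetric gadget in the style of \cite{DFHM} recovers their range $\epsilon<1/5$. Keep the NAND circuit, and place the gate intervals of each copy side by side. Give each one a \emph{short} side of one cell, then the cell assigned to the gate, then a \emph{long} side of two cells, and mirror every second interval. The gate agent lists both sides and her two inputs. With $x$ and $y$ the sums of the input values and side values, we have $|x+y|\le5\epsilon<1$, which again forces a cut.

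Consider a copy with uncut input cells and no free cut inside its row of gate intervals. There are at least $2d$ such copies. The labels along the row alternate, so the far ends of all short sides have a common label $e$. If both inputs of a gate are $e$, then $ey<-1$, so the cut is in the short side and the gate's cell has label $-e$. Otherwise $ey>-1$, so the cut is in the long side and the label is $e$. These are NAND gates with $e$ standing for true, so the copy computes $eF(eu)=F(u)$. The rest of Lemma~\ref{lem:sound} is unchanged.
\end{remark}

\section{Necklace Splitting}\label{sec:necklace}

In \ns\ with two thieves \cite{AW,Pap}, we are given a row of beads in $N$ colours, with an even number of each colour. We must make at most $N$ cuts and share out the pieces so that each thief gets half of every colour. The following result of \cite{FG19} comes from the same construction.

\begin{corollary}
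\ns\ with two thieves is PPA-hard.
\end{corollary}

\begin{proof}
Give each agent of Section~\ref{sec:construction} her own colour. For each entry of her list, put two beads of that colour in the interior of the listed cell, with all beads at distinct points. A fair splitting labels $A$ using at most $N$ cuts. Define the value of a list entry to be the average label of its two beads. Values lie in $[-1,1]$, an entry whose cell is uncut has the label of that cell as its value, and the values on each list sum to zero. Lemmas~\ref{lem:gate} and~\ref{lem:sound} use nothing else about values, so they apply as they stand.
\end{proof}

\section{Conclusions}

The proof separates into two independent parts. Lemma~\ref{lem:word} handles the geometry of Tucker's lemma and does not mention cuts. Lemmas~\ref{lem:gate} and~\ref{lem:sound} handle the cuts and work for any odd function. The feedback agents would tolerate any $\epsilon<1$ if we used more copies, so within this approach a better constant depends only on finding a better gate.

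\end{document}
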